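\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MC}{\textsc{Max-Cut}\xspace}
\newcommand{\MCSC}{\textsc{Max-Cut-SC}\xspace}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bmean}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
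\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\xlp}{\bx^{\mathrm{LP}}}

\title{The Trade-off Between Time and Violation\\ for Max-Cut with Side Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MC with side constraints, a cut of an $n$-vertex graph must meet each of $k$ given, possibly overlapping, sets in a prescribed number of vertices. Abbasi-Zadeh, Bansal, Guruganesh, Nikolov, Schwartz and Singh used Sticky Brownian Motion to approximate this problem in time $n^{\poly(\log(k)/\eps)}$, violating each constraint by at most $\eps n$.

We determine how the running time must depend on the number of constraints and on the violation. Let $D=\delta^{-2}\ln(1+\delta^2k)$. For every fixed $\eps>0$ and every $\delta$, we find a $(0.858-\eps)$-approximation with violation $\delta n+O(\sqrt{\min\{n,k\}})$ in time $2^{O(D)}\poly(n,k)$. In particular, violation $\eps n$ takes polynomial time for any number of constraints, and violation $O(\sqrt k)$ takes time $2^{O(k)}\poly(n)$. Under Gap-ETH the exponent $D$ is optimal up to a constant factor, for all $\delta$ below a small constant and every ratio above $3/4$. Under ETH it is optimal up to polylogarithmic factors for every ratio above $1/2$. Ratio $1/2-\eps$ can be achieved in polynomial time with violation of the order of Spencer's discrepancy bound, while beating $1/2$ is NP-hard, under randomized reductions, even with violation $n^{0.99}$.
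\end{abstract}

\section{Introduction}

The rounding of a semidefinite program (SDP) is usually analyzed one edge at a time, following Goemans and Williamson~\cite{GW}. Global constraints do not fit this pattern. They involve many vertices at once, and the correlations that help a rounding to cut edges can push it far from feasibility.

A basic problem of this kind is \MC with Side Constraints (\MCSC). The input is a graph $G=(V,E)$ on $n$ vertices with nonnegative edge weights, sets $F_1,\dots,F_k\subseteq V$, and integers $b_1,\dots,b_k$. The \emph{violation} of a set $S\subseteq V$ is $\max_j\bigl||S\cap F_j|-b_j\bigr|$. The instance is \emph{satisfiable} if some set has violation zero, and $\OPT$ is then the largest weight of a cut defined by such a set. An algorithm achieves \emph{ratio} $\rho$ if, on satisfiable instances, its cut has weight at least $\rho\cdot\OPT$.

Abbasi-Zadeh, Bansal, Guruganesh, Nikolov, Schwartz and Singh~\cite[Theorem~3]{ABGNSS} achieved ratio $0.843-\eps$ with violation $\eps n$ in time $n^{\poly(\log(k)/\eps)}$. They also report, from numerical calculations, that a slowed-down version of their rounding gives $0.858-\eps$. There is little room to improve this ratio~\cite{AS}, but the other two parameters leave a large gap. If the graph is ignored, discrepancy theory~\cite{Spencer,LM} gives, in polynomial time, a violation of order
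\[
\sigma=\sigma(n,k):=\sqrt{\min\{n,k\}\,\ln(2+k/n)}.
\]
Can a good cut be found in polynomial time? Can its violation be as small as $\sigma$? If not both, what is the trade-off?

\subsection{Our Results and Techniques}

The answer is governed by the quantity
\[
D=D(k,\delta):=\frac{\ln(1+\delta^2k)}{\delta^2}\qquad(0<\delta\le1),\qquad\qquad D(k,0):=k.
\]
It is decreasing in $\delta$, and satisfies
\begin{equation}\label{eq:D}
\ln2\cdot\min\{k,\delta^{-2}\}\le D\le k\le De^{\delta^2D}.
\end{equation}

\paragraph{The algorithm.}
Let $\alpha$ be the ratio of the threshold rounding of Raghavendra and Tan~\cite{RT}, defined in Section~\ref{sec:basics}. Their computer-assisted analysis gives $\alpha\ge0.858$. Our proofs use no numerical computation beyond this value.

\begin{theorem}\label{thm:main}
For $\eps\in(0,\frac12)$ and $\delta\in[0,1]$, there is a randomized algorithm for \MCSC that runs in time $2^{O(D(k,\delta)/\eps^{19})}\poly(n,k)$ and, with high probability, achieves ratio $\alpha-\eps$ with violation at most
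\[
\delta n+O\bigl(\sqrt{\min\{n,k\}}/\eps\bigr).
\]
\end{theorem}

Take $\delta=\eps/2$, and use exhaustive search if $n=O(\eps^{-4})$. This gives violation $\eps n$ in time $(2k)^{\poly(1/\eps)}\poly(n)$, so the quasi-polynomial running time of~\cite{ABGNSS} becomes polynomial. At the other end, $\delta=0$ gives a violation that does not depend on $n$. Table~\ref{tab} summarizes the bounds.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Ratio & Violation & Time\\
\hline
\cite{ABGNSS} & $0.843-\eps$ & $\eps n$ & $n^{\poly(\log(k)/\eps)}$\\
\hline
Theorem~\ref{thm:main}, $\delta=\eps/2$ & $\alpha-\eps$ & $\eps n$ & $(2k)^{\poly(1/\eps)}\poly(n)$\\
Theorem~\ref{thm:main}, $\delta=0$ & $\alpha-\eps$ & $O(\sqrt k/\eps)$ & $2^{k\cdot\poly(1/\eps)}\poly(n)$\\
Theorem~\ref{thm:half} & $1/2-\eps$ & $O(\sigma/\eps)$ & $\poly(n,k,1/\eps)$\\
\hline
\end{tabular}
\caption{Algorithms for \MCSC. Here $\alpha\ge0.858$.}
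\label{tab}
\end{table}

\paragraph{Lower bounds.}
We show that the exponent $D$ is necessary along the whole trade-off. Call $(k_N,\delta_N)_{N\ge1}$ a \emph{parameter sequence} if it is computable in time $\poly(N)$ and $N\le D(k_N,\delta_N)\le2N$ for all large $N$. Two examples are $\delta_N=0$ with $k_N=N$, and a fixed $\delta$ with $k_N\approx\delta^{-2}e^{\delta^2N}$. We use the randomized versions of ETH and Gap-ETH, stated in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
For all $\eps,\zeta\in(0,1)$ there are $c,C>0$ with the following property. Fix a parameter sequence. Consider randomized algorithms that, for all large $N$, have violation at most $\delta_Nn+n^{1-\zeta}$ on satisfiable unweighted instances with $k_N$ constraints and $n\le N^C$ vertices.
\begin{enumerate}
\item[(a)] Under Gap-ETH, if $\delta_N\le c$, no such algorithm achieves ratio $\frac34+\eps$ in time $2^{cN}$.
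\item[(b)] Under ETH, if $\delta_N\le\log^{-C}N$, no such algorithm achieves ratio $\frac12+\eps$ in time $2^{N/\log^CN}$.
\end{enumerate}
Moreover, unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no polynomial-time algorithm achieves ratio $\frac12+\eps$ with violation $n^{1-\zeta}$.
\end{theorem}

By \eqref{eq:D}, Theorem~\ref{thm:main} takes time $2^{O(N)}$ on these instances. Hence, under Gap-ETH, \emph{the complexity is $2^{\Theta(D)}$ for every fixed ratio strictly between $3/4$ and $\alpha$}. For example, violation $\delta n$ cannot be achieved in time $k^{o(1/\delta^2)}n^{g(\delta)}$ for any function $g$, and violation $O(\sqrt k)$ cannot be achieved in time $2^{o(k)}\poly(n)$. Below ratio $1/2$ the trade-off disappears.

\begin{theorem}\label{thm:half}
For every $\eps\in(0,\frac12)$, there is a randomized polynomial-time algorithm for \MCSC that, with high probability, achieves ratio $\frac12-\eps$ with violation $O(\sigma/\eps)$.
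\end{theorem}

Thus $1/2$ is exactly the polynomial-time threshold when $k\le\poly(n)$ and the violation is $n^{1-\zeta}$, for any $0<\zeta<\frac12$.

\paragraph{Remark.}
Some questions remain. For ratios in $(\frac12,\frac34]$ we determine the exponent only up to polylogarithmic factors, and only for $\delta$ as in part~(b). Our reduction has linear size, so the loss comes entirely from the size of known Label Cover instances with small soundness. We do not treat violations below $\sqrt{\min\{n,k\}}$, and we have not optimized the dependence on $\eps$.

\subsection{Overview}

\subsubsection{The Algorithm}
As in~\cite{ABGNSS}, we want an SDP solution with weak global correlations, so that linear functions of the rounded solution are sub-Gaussian. We obtain one without the Sum of Squares hierarchy. We keep a guess $\bu$ for the optimal solution, and minimize the sum of the $r$ largest eigenvalues of the second moment matrix around $\bu$. If the minimum is small we stop. Otherwise the dual solution identifies a subspace of dimension $O(r)$ that contains a noticeable part of the error in our guess. We search this subspace and repeat. After a constant number of rounds, and time $2^{O(r)}\poly(n,k)$, the process ends.

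A union bound over the constraints would require $r\approx\delta^{-2}\log k$, which is too large when $\delta$ is small. Instead, we let the rounding violate the constraints, and then \emph{repair} it by moving a few coordinates back towards their marginals. By duality, the cost of the repair is at most the supremum of a sub-Gaussian process indexed by \emph{truncated} combinations of the constraints. This index set has metric entropy $O(D)$, so $r=O(D)$ suffices. The repaired solution is fractional, and a partial coloring procedure makes it integral.

\subsubsection{The Lower Bounds}
We write the consistency conditions of a Label Cover instance with $M$ edges as $O(M)$ linear equations. The graph is a union of complete bipartite graphs, designed so that the weight of a cut measures how concentrated the corresponding fractional labeling is. We then combine the equations with random signs. With $k$ combinations, a constant average error in the equations produces a violation of order $\sqrt{\log(k/M)/M}\cdot n$. This is Spencer's bound for $M$ elements, rescaled, and it equals $\delta n$ when $M$ is of order $D$.

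\subsection{Related Work}

For \MC without constraints, Eldan and Naor~\cite{EN} showed that a slowed-down Sticky Brownian Motion attains the Goemans--Williamson ratio, which is optimal under the Unique Games Conjecture~\cite{KKMO}. For one cardinality constraint, Raghavendra and Tan~\cite{RT} obtained ratio $\alpha-\eps$ by global correlation rounding~\cite{BRS,GS11}. Austrin and Stankovi\'c~\cite{AS} proved Unique Games hardness beyond a constant that agrees numerically with $\alpha$. Makarychev, Pittu and Vakilian~\cite{MPV} treat $k$ \emph{disjoint} sets with no violation. They obtain ratio $\alpha-\eps$ in time $n^{\poly(k/\eps)}$, and ratio $1/2$ in polynomial time from the linear program of Ageev and Sviridenko~\cite{AgS}, which we also use.

Guruswami and Sinop~\cite{GS12} showed that some algorithms using $r$ levels of the hierarchy can be run in time $2^{O(r)}\poly(n)$. Our search is closer to subspace enumeration~\cite{Kolla,ABS}, which Anderson, Hopkins, Rajaraman and Steurer~\cite{AHRS} combine with an SDP. In those works the subspace comes from the graph, while ours comes from a dual solution. The progress argument is that of the weak regularity lemma~\cite{FK}.

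Charikar, Newman and Nikolov~\cite{CNN} proved that it is NP-hard to distinguish discrepancy $0$ from $\Omega(\sqrt n)$ for $O(n)$ sets. So the violation in Theorem~\ref{thm:half} has optimal order for $k=\Theta(n)$, even without a graph. Mixing local equations through a sign matrix comes from their proof. Encoding Label Cover as norm maximization subject to linear consistency equations is also a familiar idea; see~\cite{GRSW}.

\section{\MC with Side Constraints}\label{sec:alg}

\subsection{Problem Definition and Basics}\label{sec:basics}

Let $V=[n]$, let $a_{ij}$ be the weight of the edge $ij$, and let $d_i$ be the weighted degree of $i$. Let $\bA\in\{0,1\}^{k\times n}$ be the incidence matrix of the sets $F_j$, and put $K=\{\bx\in[0,1]^n:\bA\bx=\bb\}$. We assume that the instance is satisfiable, and let $\bx^*\in K$ be an optimal integral solution. Define
\[
f(\bx)=\sum_{ij\in E}a_{ij}(x_i+x_j-2x_ix_j),\qquad
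L(\bx)=\sum_{ij\in E}a_{ij}\min\{x_i+x_j,\,2-x_i-x_j\}.
\]
Both functions equal the weight of the cut at integral points. The function $L$ is concave, so linear programming gives a maximizer $\xlp$ of $L$ over $K$. Its value $\Lambda$ is at least $\OPT$.

As usual, we describe algorithms in exact real arithmetic. Solving SDPs and sampling Gaussians to exponentially small error affects the estimates negligibly. The next two lemmas are proved in Appendix~\ref{app:alg}.

\begin{lemma}\label{lem:lp}
For all $\bx,\by\in[0,1]^n$,
\begin{enumerate}
\item[(i)] $L(\bx)/2\le f(\bx)\le L(\bx)$ and $\sum_id_i\min\{x_i,1-x_i\}\le L(\bx)$;
\item[(ii)] $|f(\bx)-f(\by)|\le\sum_id_i|x_i-y_i|$;
\item[(iii)] if $\bx,\by\in K$, then $\sum_id_i|x_i-y_i|\le2\Lambda$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:integral}
Given $\by\in[0,1]^n$ and an integer $T\ge1$, one can find in randomized polynomial time a point $\hat\by\in\{0,1\}^n$ with $f(\hat\by)\ge(1-1/T)f(\by)$ and $\|\bA(\hat\by-\by)\|_\infty=O(T\sigma)$.
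\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
We have $f(\xlp)\ge\Lambda/2\ge\OPT/2$. Apply Lemma~\ref{lem:integral} to $\xlp$ with $T=\lceil1/\eps\rceil$.
\end{proof}

We now define $\alpha$. Let $\Phi$ be the standard normal distribution function. Take $p,q\in(0,1)$ and $w$ with $\max\{0,p+q-1\}\le w\le\min\{p,q\}$. Let $g,g'$ be jointly Gaussian standard variables with correlation $(w-pq)/\sqrt{p(1-p)q(1-q)}$. Then $\alpha$ is the largest constant such that, for all these choices,
\begin{equation}\label{eq:alpha}
\Pr\bigl[\text{exactly one of }g\le\Phi^{-1}(p),\ g'\le\Phi^{-1}(q)\text{ holds}\bigr]\ge\alpha\,(p+q-2w).
\end{equation}
The case $p=q=\frac12$ shows that $\alpha$ is at most the Goemans--Williamson constant, so $\alpha<0.9$.

By Lemma~\ref{lem:integral}, it is enough to find a good fractional point.

\begin{proposition}\label{prop:frac}
For $\eps\in(0,\frac12)$ and $\delta\in(0,1]$, one can find in time $2^{O(D/\eps^{19})}\poly(n,k)$ a point $\by\in[0,1]^n$ with $\|\bA\by-\bb\|_\infty\le\delta n$ such that $f(\by)\ge(\alpha-\eps/2)\OPT$ with high probability.
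\end{proposition}

If $\Lambda\ge2\,\OPT$, then $\xlp$ is such a point. Our algorithm keeps $\xlp$ as a candidate, so we may assume otherwise and scale the weights to have
\begin{equation}\label{eq:scale}
\Lambda=1,\qquad\tfrac12\le\OPT\le1.
\end{equation}
The total edge weight may be much larger than $1$. We control it through Lemma~\ref{lem:lp}. Fix the parameters
\[
\tau=\eps/24,\qquad\eta=\tau^4,\qquad r=\lceil C_0\tau^{-10}D\rceil,
\]
where $C_0$ is a large absolute constant. To handle the objective and the constraints together, we give vertex $i$ the weight $\mu_i=d_i+1/n$. Let $\bJ$ be the diagonal matrix with entries $\sqrt{\mu_i}$.

\subsection{Semidefinite Relaxation}

For a target value $v$, let $P_v$ be the compact convex set of pairs $(\bmean,\bX)$ such that
\begin{align*}
&\bmean\in K,\qquad\bX\succeq\bmean\bmean^\top,\qquad X_{ii}=m_i&&\forall i,\\
&\max\{0,m_i+m_j-1\}\le X_{ij}\le\min\{m_i,m_j\}&&\forall i,j,\\
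&\textstyle\sum_{ij\in E}a_{ij}(m_i+m_j-2X_{ij})\ge v.
\end{align*}
If $v\le\OPT$, then $(\bx^*,\bx^*\bx^{*\top})\in P_v$. The \emph{weighted covariance} of a solution is $\bW=\bJ(\bX-\bmean\bmean^\top)\bJ$. For a positive semidefinite matrix $\bM$, let $\|\bM\|_{(r)}$ be the sum of its $r$ largest eigenvalues, or of all of them if $r\ge n$. Equivalently,
\[
\|\bM\|_{(r)}=\max\{\langle\bQ,\bM\rangle:\ 0\preceq\bQ\preceq\mathbf I,\ \tr\bQ\le r\}.
\]

\begin{lemma}\label{lem:search}
If $v\le\OPT$, one can find $(\bmean,\bX)\in P_v$ with $\|\bW\|_{(r)}\le\eta$ in time
\[
\exp\bigl(O(r\eta^{-2}\log(1/\eta))\bigr)\poly(n,k).
\]
\end{lemma}

\begin{proof}
For $\bu\in\R^n$ define
\[
\bM_\bu(\bmean,\bX)=\bJ(\bX-\bmean\bu^\top-\bu\bmean^\top+\bu\bu^\top)\bJ=\bW+\bJ(\bmean-\bu)(\bmean-\bu)^\top\bJ.
\]
This matrix is affine in $(\bmean,\bX)$, and $\bM_\bu\succeq\bW$. We explore a tree of depth $\lceil12/\eta\rceil$ whose nodes are vectors $\bu$, with root $\xlp$. At a node $\bu$ we minimize $\|\bM_\bu\|_{(r)}$ over $P_v$, which is an SDP. If the minimum is at most $\eta$, we output the minimizer and stop.

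Otherwise, by the minimax theorem, the dual problem yields a matrix $\bQ$ with $0\preceq\bQ\preceq\mathbf I$ and $\tr\bQ\le r$ such that $\langle\bQ,\bM_\bu\rangle>\eta$ on all of $P_v$. Let $\mathcal U$ be the span of the eigenvectors of $\bQ$ with eigenvalue at least $\eta/6$. Its dimension is at most $6r/\eta$. In orthonormal coordinates on $\mathcal U$, consider the points $\bp$ of norm at most $3$ in the grid of mesh $\sqrt{\eta/\dim\mathcal U}$. The children of $\bu$ are the vectors $\bu+\bJ^{-1}\bp$. A volume comparison bounds their number by $(17/\sqrt\eta)^{6r/\eta}$, which gives the running time.

Suppose that the algorithm never stops. To a node $\bu$ associate $\bz=\bJ(\bx^*-\bu)$. At the root, $\|\bz\|_2^2\le2\Lambda+1=3$ by Lemma~\ref{lem:lp}(iii). Consider any node with $\|\bz\|_2^2\le3$, and let $\Pi$ be the orthogonal projection onto its subspace $\mathcal U$. Since $\bM_\bu(\bx^*,\bx^*\bx^{*\top})=\bz\bz^\top$,
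\[
\eta<\bz^\top\bQ\bz\le\|\Pi\bz\|_2^2+\eta/2 .
\]
The grid point $\bp$ nearest to $\Pi\bz$ has $\|\Pi\bz-\bp\|_2^2\le\eta/4$ and $\|\bp\|_2\le3$. The corresponding child has the vector $\bz-\bp$, and
\[
\|\bz-\bp\|_2^2=\|\bz\|_2^2-\|\Pi\bz\|_2^2+\|\Pi\bz-\bp\|_2^2<\|\bz\|_2^2-\eta/4.
\]
This cannot happen $\lceil12/\eta\rceil$ times in a row, a contradiction.
\end{proof}

\subsection{Rounding Algorithm}

Fix a solution given by Lemma~\ref{lem:search}. Write $\bW=\bW_1+\bW_2$, where $\bW_1$ is the part of the spectral decomposition with the $r$ largest eigenvalues. Both parts are positive semidefinite, and
\begin{equation}\label{eq:split}
\tr\bW_1\le\eta,\qquad\|\bW_2\|_{\mathrm{op}}\le\eta/r.
\end{equation}
We only move the vertices in $B=\{i:\tau\le m_i\le1-\tau\}$. Put $s_i=\sqrt{m_i(1-m_i)}$ and $\mu(B)=\sum_{i\in B}\mu_i$. Lemma~\ref{lem:lp}(i) gives $\tau\sum_{i\in B}d_i\le L(\bmean)\le1$, so
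\begin{equation}\label{eq:B}
\mu(B)\le2/\tau,\qquad s_i^2\ge\tau/2\quad\text{for }i\in B.
\end{equation}
If $B$ is empty, both steps below return $\bmean$.

\paragraph{The Gaussian step.}
Let $\gamma^{(1)},\gamma^{(2)}$ be independent standard Gaussian vectors in $\R^n$. For $i\in B$ define
\[
g_i^{(\ell)}=\frac{(\bW_\ell^{1/2}\gamma^{(\ell)})_i}{\sqrt{\mu_i}\,s_i}\quad(\ell=1,2),\qquad
\kappa_i=\operatorname{Var}g_i^{(1)},\qquad
\nu_i=1-(1-\eta)(1-\kappa_i).
\]
The variables $g_i=g_i^{(1)}+g_i^{(2)}$ are standard Gaussians with correlations $(X_{ij}-m_im_j)/(s_is_j)$. In particular, $\kappa_i\le1$ and $\nu_i\ge\eta$. With $\theta_i=\Phi^{-1}(m_i)$, set
\[
x_i=\Phi\Bigl(\frac{\theta_i-\sqrt{1-\eta}\,g_i^{(2)}}{\sqrt{\nu_i}}\Bigr)\quad(i\in B),\qquad x_i=m_i\quad(i\notin B).
\]
This is a smoothed form of the rounding in~\cite{RT}. When $\bW_1=0$, it amounts to running the diffusion of~\cite{EN} from the marginals and stopping it early. Stopping early to obtain concentration is an idea of~\cite{ABGNSS}.

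\paragraph{The repair step.}
Let $\by$ be an optimal solution of the linear program
\begin{equation}\label{eq:repair}
\min\ \sum_{i}\mu_i|x_i-y_i|\quad\text{s.t.}\quad\|\bA(\by-\bmean)\|_\infty\le\delta n,\quad y_i\text{ lies between }m_i\text{ and }x_i\ \ \forall i.
\end{equation}
The point $\by=\bmean$ is feasible, so a solution exists. It satisfies $\|\bA\by-\bb\|_\infty\le\delta n$.

\medskip
The analysis rests on two lemmas, which we prove after deducing the theorem.

\begin{lemma}\label{lem:value}
We have $\E\bx=\bmean$ and $\E f(\bx)\ge\alpha v-2\tau$.
\end{lemma}

\begin{lemma}\label{lem:repair}
The expected optimal value of \eqref{eq:repair} is at most $2\tau$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:frac}]
We run the search of Lemma~\ref{lem:search} for each multiple $v$ of $\tau$ in $[0,1]$. Whenever it succeeds, we run the two steps above $O(n/\tau^2)$ times. We return the point with the largest value of $f$ among the results and $\xlp$. The time is $\exp(O(D\tau^{-18}\log(1/\tau)))\poly(n,k)$.

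For one of the targets, $\OPT-\tau\le v\le\OPT$. For this target, Lemmas~\ref{lem:lp}(ii), \ref{lem:value} and~\ref{lem:repair} give $\E f(\by)\ge\alpha\,\OPT-5\tau$. We always have $0\le f(\by)\le f(\bmean)+\mu(B)\le1+2/\tau$. By Markov's inequality, each run has probability at least $\tau^2/3$ of giving
\[
f(\by)\ge\alpha\,\OPT-6\tau\ge(\alpha-12\tau)\OPT=(\alpha-\eps/2)\OPT,
\]
where we used \eqref{eq:scale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:frac} with $\delta'=\max\{\delta/2,1/n\}$, noting that $D(k,\delta')\le4D(k,\delta)$. Then apply Lemma~\ref{lem:integral} with $T=\lceil2/\eps\rceil$. The ratio is at least $\alpha-\eps$, and the violation is at most $\delta n/2+1+C\sigma/\eps$ for an absolute constant $C$. This proves the theorem if $k\le n$, or if $C\sigma/\eps\le\delta n/2$.

In the remaining case, $k>n$ and $\delta^2n=O(\eps^{-2}\ln(2+k/n))$. If $\delta^2n\le1$, then $D\ge n\ln2$ by \eqref{eq:D}. If $\delta^2n>1$, then $\delta^2k>k/n>1$, so $\ln(2+k/n)\le2\ln(1+\delta^2k)$. Either way $n=O(D/\eps^2)$, and exhaustive search solves the instance exactly within the stated time.
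\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
For $i\in B$, let $g_i'=\sqrt{1-\eta}\,g_i^{(2)}+\sqrt{\nu_i}\,h_i$, where the $h_i$ are new independent standard Gaussians. Then $g_i'$ is a standard Gaussian. Put $\xi_i=\mathbf 1[g_i\le\theta_i]$ and $\xi_i'=\mathbf 1[g_i'\le\theta_i]$ for $i\in B$, and $\xi_i=\xi_i'=m_i$ for $i\notin B$. Given $\gamma^{(2)}$, the $\xi_i'$ are independent with means $x_i$. Hence $\E\bx=\bmean$, and $\E f(\bx)=\E f(\xi')$ because $f$ is multilinear.

We first show that $\E f(\xi)\ge\alpha v$, one edge at a time. For an edge inside $B$ we use \eqref{eq:alpha}. An edge $ij$ with an endpoint outside $B$ contributes $m_i+m_j-2m_im_j$ per unit weight. Its SDP contribution is at most $\min\{m_i+m_j,2-m_i-m_j\}$. Both expressions are unchanged when $\bmean$ is replaced by $\mathbf 1-\bmean$, so assume that $m_i+m_j\le1$. Then $\min\{m_i,m_j\}<\tau$, and
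\[
m_i+m_j-2m_im_j\ge(1-2\tau)(m_i+m_j)\ge\alpha(m_i+m_j).
\]

It remains to compare $\xi$ with $\xi'$. A fixed threshold $\theta$ separates two standard Gaussians of correlation $\rho$ with probability at most $\arccos(\rho)/\pi\le\sqrt{(1-\rho)/2}$. Indeed, this probability vanishes at $\rho=1$, and its derivative in $\rho$ is $-e^{-\theta^2/(1+\rho)}/(\pi\sqrt{1-\rho^2})$. The correlation of $g_i$ and $g_i'$ is $\sqrt{1-\eta}\,(1-\kappa_i)\ge1-\eta-\kappa_i$. By \eqref{eq:split} and \eqref{eq:B}, we have $\sum_{i\in B}\mu_i\kappa_i\le2\eta/\tau$. Lemma~\ref{lem:lp}(ii) and Cauchy--Schwarz now give
\[
\E|f(\xi)-f(\xi')|\le\sum_{i\in B}\mu_i\sqrt{\frac{\eta+\kappa_i}{2}}
\le\sqrt{\mu(B)\cdot\frac{\eta\,\mu(B)+2\eta/\tau}{2}}\le\frac{2\sqrt\eta}{\tau}=2\tau.\qedhere
\]
\end{proof}

\subsection{Analysis of the Repair Step}

We use the following bound on metric entropy. It combines Haussler's packing theorem~\cite{Haussler} with the standard bound on pseudo-dimension~\cite[Chapter~11]{AB}.

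\begin{fact}\label{fact:haussler}
Let $\mathcal H$ be a space of real functions on a finite probability space, with $\dim\mathcal H\le k$. Let $\psi:\R\to[0,1]$ be nondecreasing. For $0<\beta\le1$, the class $\{\psi\circ h:h\in\mathcal H\}$ has a $\beta$-net in $L^1$ of size at most $e(k+1)(2e/\beta)^k$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Assume that $B\ne\emptyset$. Let $\bz=\bx-\bmean$, which is supported on $B$. For $\bc\in[-1,1]^B$ put $Z_\bc=\sum_{i\in B}\mu_ic_iz_i$.

\emph{Duality.}
Write $y_i=m_i+\omega_iz_i$ with $\omega_i\in[0,1]$. Define $\phi_j(i)=A_{ji}/(n\mu_i)\in[0,1]$ for $i\in B$. The constraints of \eqref{eq:repair} read $|\sum_i\mu_i\phi_j(i)\omega_iz_i|\le\delta$. For $\lambda\in\R^k$ let $\phi_\lambda=\sum_j\lambda_j\phi_j$. By linear programming duality, the optimal value is
\begin{align*}
&\max_{\lambda\in\R^k}\ \min_{\omega\in[0,1]^B}\ \sum_{i\in B}\mu_i\bigl((1-\omega_i)|z_i|+\omega_i\phi_\lambda(i)z_i\bigr)-\delta\|\lambda\|_1\\
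&\qquad=\max_{\lambda\in\R^k}\ \sum_{i\in B}\mu_i\min\{|z_i|,\phi_\lambda(i)z_i\}-\delta\|\lambda\|_1 .
\end{align*}
This value is nonnegative, and the sum is at most $\mu(B)\le2/\tau$. So a maximizer has $\|\lambda\|_1\le R:=2/(\tau\delta)$. Let $[w]$ denote the point of $[-1,1]$ nearest to $w$. Checking the possible signs shows that $\min\{|z|,wz\}\le[w]z$ for all real $w,z$. Therefore the optimal value is at most
\begin{equation}\label{eq:sup}
\sup_{\bc\in\mathcal C}Z_\bc,\qquad\text{where}\quad\mathcal C=\bigl\{([\phi_\lambda(i)])_{i\in B}:\ \|\lambda\|_1\le R\bigr\}.
\end{equation}
The set $\mathcal C$ does not depend on the Gaussians.

\emph{Entropy.}
Give $B$ the probability measure $\mu/\mu(B)$. We claim that $\mathcal C$ has a $(\tau^2/2)$-net $\mathcal N\subseteq[-1,1]^B$ in $L^1$ with $\ln|\mathcal N|=O(\tau^{-6}D)$.

If $\delta^2k<1$, then $D\ge k\ln2$. Fact~\ref{fact:haussler}, with $\psi(w)=(1+[w])/2$, gives $\ln|\mathcal N|=O(k\log(1/\tau))$, as required.

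If $\delta^2k\ge1$, we use Maurey's sampling argument~\cite{Pisier}. Each $\phi_\lambda$ with $\|\lambda\|_1\le R$ is the mean of a random element of $\{0,\pm R\phi_1,\dots,\pm R\phi_k\}$. The average of $t$ independent copies has expected squared $L^2$ distance at most $R^2/t$ from $\phi_\lambda$. For $t=\lceil16\tau^{-6}\delta^{-2}\rceil$, some such average is therefore within $\tau^2/2$ of $\phi_\lambda$ in $L^1$. Truncation does not increase distances, so the truncated averages form a net. The logarithm of their number is at most
\[
\ln\binom{2k+t}{t}\le t\bigl(1+\ln(1+2k/t)\bigr)\le3t\ln(1+\delta^2k)=O(\tau^{-6}D).
\]

\emph{Concentration.}
Fix $\bc\in[-1,1]^B$. Then $Z_\bc$ is a function of $\gamma^{(2)}$ with mean zero. Its gradient is $\bW_2^{1/2}\bw$, where $\bw$ is supported on $B$ and
\[
w_i=\frac{\sqrt{\mu_i}\,c_i}{s_i}\cdot\frac{\partial x_i}{\partial g_i^{(2)}},\qquad\Bigl|\frac{\partial x_i}{\partial g_i^{(2)}}\Bigr|\le\frac1{\sqrt{2\pi\eta}}.
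\]
By \eqref{eq:B}, $\|\bw\|_2^2\le1/(\eta\tau^2)$. By \eqref{eq:split}, the squared norm of the gradient is at most $1/(r\tau^2)$. Gaussian concentration~\cite[Theorem~5.5]{BLM} gives $\E e^{uZ_\bc}\le e^{u^2/(2r\tau^2)}$ for all real $u$.

Since $|z_i|\le1$, replacing $\bc\in\mathcal C$ by a nearest point of $\mathcal N$ changes $Z_\bc$ by at most $\mu(B)\tau^2/2\le\tau$. The maximal inequality for sub-Gaussian variables now bounds the expectation of \eqref{eq:sup} by
\[
\tau+\E\max_{\bc\in\mathcal N}Z_\bc\le\tau+\sqrt{\frac{2\ln|\mathcal N|}{r\tau^2}}\le2\tau,
\]
provided that $C_0$ is large enough.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

ETH~\cite{IPZ} states that, for some $c_0>0$, no randomized algorithm decides the satisfiability of 3CNF formulas with $m$ clauses in time $O(2^{c_0m})$. Gap-ETH~\cite{Dinur,MR} states that, for some $c_0,\kappa>0$, this remains true under the promise that either the formula is satisfiable or every assignment falsifies at least $\kappa m$ clauses. Both forms are equivalent to the usual ones, which count variables, by sparsification.

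\subsection{Label Cover and Fractional Labelings}

A Label Cover instance $\Psi$ consists of a bipartite multigraph with sides $U,W$ and $M$ edges, alphabets $\Sigma$ for $U$ and $\Gamma$ for $W$, and a map $\pi_e:\Sigma\to\Gamma$ for each edge $e=(u,w)$. A labeling satisfies $e$ if $\pi_e$ maps the label of $u$ to the label of $w$. The value of $\Psi$ is the largest fraction of edges that a labeling satisfies. We use the following theorem of Bafna, Minzer and Vyas~\cite{BMV}.

\begin{fact}\label{fact:bmv}
For every $\gamma>0$ there are a constant $C'$ and a polynomial-time reduction from 3CNF formulas with $m$ clauses to Label Cover instances with at most $m\log^{C'}m$ edges and alphabets of size at most $C'$. Satisfiable formulas give value $1$, and unsatisfiable formulas give value at most $\gamma$.
\end{fact}

A \emph{fractional labeling} assigns to each vertex $v$ a distribution $p_v$ on its alphabet. Its \emph{error} is $\E_e\|\pi_e(p_u)-p_w\|_1$, and its \emph{concentration} is $\E_e\|p_u\|_2^2$. Here $e=(u,w)$ is a uniformly random edge, and $\pi_e(p_u)$ is the image of $p_u$ under $\pi_e$. We call $\Psi$ \emph{$(\beta,\gamma)$-diffuse} if every fractional labeling with error at most $\gamma$ has concentration at most $\beta$.

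\begin{lemma}\label{lem:diffuse1}
An instance of value at most $\gamma$ is $(2\gamma,\gamma)$-diffuse.
\end{lemma}

\begin{proof}
Sample each label independently from $p_v$. An edge $e=(u,w)$ is satisfied with probability
\[
\langle\pi_e(p_u),p_w\rangle\ge\|\pi_e(p_u)\|_2^2-\|\pi_e(p_u)-p_w\|_1\ge\|p_u\|_2^2-\|\pi_e(p_u)-p_w\|_1.
\]
Averaging over $e$ shows that the concentration is at most the value plus the error.
\end{proof}

Concentration close to $1/2$ can be enforced with only a linear increase in size.

\begin{lemma}\label{lem:diffuse2}
For all $\kappa,\eps\in(0,1)$ there are $\gamma>0$ and a randomized polynomial-time reduction from 3CNF formulas with $m$ clauses to Label Cover instances with $O(m)$ edges and alphabets of size $O(1)$, with the following properties. A satisfiable formula gives value $1$. If every assignment falsifies at least $\kappa m$ clauses, then the instance is $(\frac12+\eps,\gamma)$-diffuse with probability at least $0.99$.
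\end{lemma}

\begin{proof}
By repeating literals, assume that each clause has three. Choose $h$ with $(1-\kappa)^h\le\eps/4$, and put $\gamma=\eps/(6h)$. Let $W$ be the set of variables, with $\Gamma=\{0,1\}$. Let $U$ consist of $\lceil C_2m/\eps^2\rceil$ independent uniformly random $h$-tuples of clauses, where $C_2$ is a large constant. A label of a tuple gives truth values to its $3h$ literal occurrences, making at least one true in each clause. Each occurrence defines an edge to its variable, and $\pi_e$ returns the value that the label implies for that variable. A satisfying assignment yields a labeling that satisfies all edges.

Now suppose that every assignment falsifies at least $\kappa m$ clauses. There are at most $2^{3m}$ assignments. By Hoeffding's inequality and a union bound, with probability at least $0.99$ each of them fully satisfies at most an $\eps/2$ fraction of the tuples.

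Take a fractional labeling with error at most $\gamma$. Give each variable $w$ its more likely value under $p_w$, breaking ties arbitrarily. Suppose that this assignment falsifies a clause of the tuple $u$. Then every label $a$ of $u$ disagrees with the assignment along some edge $e=(u,w)$, so $p_w(\pi_e(a))\le\frac12$. It follows that
\[
\|p_u\|_2^2\le\max_ap_u(a)\le\frac12+\sum_{e=(u,w)}\|\pi_e(p_u)-p_w\|_1 .
\]
Every tuple has degree $3h$, so the concentration is at most $\eps/2+\frac12+3h\gamma=\frac12+\eps$.
\end{proof}

\subsection{The Reduction}

The next lemma provides the signs with which we combine equations. Its proof is in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:signs}
There is an absolute constant $C_1$ such that, for all integers $s,t\ge1$, one can sample a $\pm1$ matrix $\bH$ with $C_1t2^s$ rows and $st$ columns, in time polynomial in its size, for which with probability at least $0.99$
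\[
\|\bH\bz\|_\infty\ge\frac{\|\bz\|_1}{2\sqrt t}\qquad\text{for all }\bz\in\R^{st}.
\]
\end{lemma}

\begin{proposition}\label{prop:red}
For all $q$ and all $\gamma,\eps>0$ there is $c_1\in(0,1)$ with the following property. Let $\Psi$ have $M$ edges and alphabets of size at most $q$. Let $s,t,\ell$ be positive integers with $M\le c_1st$. In randomized time $\poly(2^s,t,\ell)$, one can construct an unweighted \MCSC instance with at most $t2^s/c_1$ constraints and with $\ell\le n\le2^{q+1}\ell M$ vertices, such that:
\begin{enumerate}
\item If $\Psi$ has value $1$, then some set of violation zero cuts every edge.
\item If $\Psi$ is $(\beta,\gamma)$-diffuse, then with probability at least $0.99$ every set of violation at most $c_1n/\sqrt t$ cuts at most a $\frac{1+\beta}2+\eps$ fraction of the edges.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, implicit constants depend only on $q$.

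\emph{The equations.}
A \emph{slot} is a pair $\nu=(v,e)$, where $v$ is an endpoint of the edge $e$. As in the standard degree reduction~\cite{PY}, we connect the slots of each vertex $v$ by a multigraph of bounded degree in which any set $Y$ of at most half of the slots has at least $|Y|$ outgoing edges.

For each slot $\nu=(v,e)$ and each subset $R$ of the alphabet of $v$, introduce a variable $y_{\nu,R}$. It is meant to indicate that the label of $v$ lies in $R$. Writing $\bar R$ for the complement of $R$, we impose
\begin{align}
y_{\nu,R}+\sum_{a\notin R}y_{\nu,\{a\}}&=1&&\text{for all }\nu\text{ and }R,\label{eq:e1}\\
y_{\nu,R}+y_{\nu',\bar R}&=1&&\text{for all adjacent slots }\nu\ne\nu'\text{ and all }R,\label{eq:e2}\\
y_{(u,e),\pi_e^{-1}(R)}+y_{(w,e),\bar R}&=1&&\text{for all }e=(u,w)\text{ and }R\subseteq\Gamma.\label{eq:e3}
\end{align}
There are at most $2^{q+1}M$ variables and $O(M)$ equations. Each equation says that a sum of $O(1)$ distinct variables is $1$, and each variable occurs in $O(1)$ equations. Greedy coloring splits the equations into $O(1)$ classes, so that equations in the same class share no variable. If $c_1$ is small, each class has at most $st$ equations. Within each class, we assign distinct columns of the matrix $\bH$ from Lemma~\ref{lem:signs} to the equations.

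\emph{The instance.}
Replace each variable by a cloud of $\ell$ vertices. For each edge $e=(u,w)$ and each unordered pair $\{R,\bar R\}$ of complementary subsets of $\Sigma$, join the clouds of $y_{(u,e),R}$ and $y_{(u,e),\bar R}$ by a complete bipartite graph.

Fix a class, and let $h$ be a row of $\bH$ or the all-ones row. Let $\mathcal I$ be the set of equations of the class in whose columns $h$ equals $+1$. We add a side constraint whose set is the union of the clouds of all variables in these equations, and whose target is $\ell|\mathcal I|$. The total number of constraints is $O(t2^s)$, which is at most $t2^s/c_1$ for small $c_1$.

A labeling that satisfies all edges gives a $0/1$ solution of \eqref{eq:e1}--\eqref{eq:e3}. The union of the clouds of the variables equal to $1$ has violation zero and cuts every edge. This proves the first claim.

\emph{Soundness.}
Assume that $\bH$ has the property in Lemma~\ref{lem:signs}. Let $S$ have violation at most $\Delta=c_1n/\sqrt t$, and set each variable to the fraction of its cloud that lies in $S$. For one class, let $\bz\in\R^{st}$ list the residuals of the equations, with zeros in unused columns. For each row $h$ we have
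\[
\langle h,\bz\rangle=2\sum_{i:\,h_i=1}z_i-\sum_iz_i ,
\]
and the side constraints bound each of the two sums by $\Delta/\ell$ in absolute value. Hence $\|\bz\|_1\le2\sqrt t\cdot3\Delta/\ell=6c_1n/\ell$. Summing over the classes, the absolute residuals of all equations add up to $O(c_1M)$.

Let $\rho_\nu$ be the total absolute residual of the equations \eqref{eq:e1} at the slot $\nu$. Taking $R$ to be a singleton gives $|\sum_ay_{\nu,\{a\}}-1|\le\rho_\nu$. Normalize the numbers $y_{\nu,\{a\}}$ to a distribution $p_\nu$, chosen arbitrarily if they are all zero. This moves them by at most $\rho_\nu$ in $\ell_1$. By \eqref{eq:e1}, $|y_{\nu,R}-p_\nu(R)|\le2\rho_\nu$ for all $R$. Then \eqref{eq:e2} shows that $\sum_{\nu\sim\nu'}\|p_\nu-p_{\nu'}\|_1=O(c_1M)$, where the sum is over the edges between slots.

Let $p_v$ be the average of $p_\nu$ over the slots of $v$. Apply the expansion property to the level sets of $\nu\mapsto p_\nu(a)$ above and below a median. This gives, with both sums restricted to the slots of $v$,
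\[
\sum_\nu|p_\nu(a)-p_v(a)|\le2\sum_{\nu\sim\nu'}|p_\nu(a)-p_{\nu'}(a)|.
\]
The factor $2$ accounts for replacing the median by the mean. Altogether,
\begin{equation}\label{eq:close}
\sum_{\nu=(v,e)}\ \sum_R|y_{\nu,R}-p_v(R)|=O(c_1M).
\end{equation}
By \eqref{eq:e3} and \eqref{eq:close}, the fractional labeling $(p_v)$ has error $O(c_1)$. For small $c_1$ this is at most $\gamma$, so the concentration is at most $\beta$.

Finally, let $R$ be a uniformly random subset of $\Sigma$. Then $2p_u(R)-1$ is a sum of the numbers $p_u(a)$ with independent random signs. By \eqref{eq:close}, the fraction of edges cut by $S$ is
\[
\E_e\E_R\bigl[p_u(R)^2+(1-p_u(R))^2\bigr]+O(c_1)=\frac12+\frac12\E_e\|p_u\|_2^2+O(c_1).
\]
For small $c_1$ this is at most $\frac{1+\beta}2+\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

For part~(a), start from Lemma~\ref{lem:diffuse2}, with $\kappa$ given by Gap-ETH, so that $\beta=\frac12+\eps$. For the other two statements, start from Fact~\ref{fact:bmv} with $\gamma=\eps/2$, so that $\beta=\eps$ by Lemma~\ref{lem:diffuse1}. Apply Proposition~\ref{prop:red} with $\eps/4$ in place of $\eps$. In the negative case, the fraction of edges cut is then strictly less than $\frac34+\eps$ or $\frac12+\eps$, respectively.

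Thus an algorithm with the stated ratio and with violation at most $c_1n/\sqrt t$ distinguishes the two cases. We stop it at its time bound and check its output, so its behavior on unsatisfiable instances does not matter. It remains to choose the parameters. We always take $\ell=\lceil(2\sqrt t/c_1)^{1/\zeta}\rceil$, which ensures that
\begin{equation}\label{eq:ell}
n^{1-\zeta}\le\frac{c_1n}{2\sqrt t}.
\end{equation}
The choice $s=1$, $t=\lceil M/c_1\rceil$ makes the reduction polynomial, and proves the last statement of the theorem.

For parts~(a) and~(b), we may assume that $M$ is large. Put $N=\lceil16M/c_1^3\rceil$, $k=k_N$ and $\delta=\delta_N$. Then $k\ge D\ge N$, and we may assume that $\delta\le c_1/4$. Set
\[
t=\Bigl\lfloor\min\Bigl\{\frac{c_1^2}{4\delta^2},\frac{c_1k}4\Bigr\}\Bigr\rfloor\ge1,\qquad s=\Bigl\lfloor\log_2\frac{c_1k}t\Bigr\rfloor\ge2 .
\]
If the second term attains the minimum, then $st\ge c_1k/4\ge c_1D/4$. Otherwise $t\ge c_1^2/(8\delta^2)$ and $c_1k/t\ge\max\{4,4\delta^2k\}\ge1+\delta^2k$, so $s\ge\frac12\ln(1+\delta^2k)$. In both cases $st\ge c_1^2D/16$. Hence $M\le c_1st$, and Proposition~\ref{prop:red} applies.

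The instance has at most $t2^s/c_1\le k$ constraints, and we repeat one of them to get exactly $k$. Since $\delta\le c_1/(2\sqrt t)$, inequality \eqref{eq:ell} gives $\delta n+n^{1-\zeta}\le c_1n/\sqrt t$. By \eqref{eq:D}, we have $t=O(N)$, so $n\le N^C$ for a suitable $C$. Also by \eqref{eq:D}, the reduction takes time
\[
\poly(k,N)\le2^{O(\delta^2N)}\poly(N).
\]

In part~(a) we have $N=O(m)$ and $\delta\le c$. An algorithm with running time $2^{cN}$ would solve the gap problem in time $2^{O(cm)}$, which contradicts Gap-ETH for small $c$. In part~(b) we have $N=O(m\log^{C'}m)$ and $\delta\le\log^{-C}N$. For $C>C'$ the total time would be $2^{o(m)}$, which contradicts ETH.\qed

\appendix

\section{Omitted Proofs from Section~\ref{sec:alg}}\label{app:alg}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
We check (i) for each edge. Its terms are invariant under $\bx\mapsto\mathbf 1-\bx$, so assume that $s=x_i+x_j\le1$. Then $0\le2x_ix_j\le s^2/2\le s/2$, and $\min\{x_i,1-x_i\}+\min\{x_j,1-x_j\}\le s$. Part~(ii) holds because $|\partial f/\partial x_i|\le d_i$ on the cube. For (iii), the midpoint $\bz\in K$ of $\bx$ and $\by$ satisfies $\min\{z_i,1-z_i\}\ge|x_i-y_i|/2$. Now apply (i) to $\bz$.
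\end{proof}

For Lemma~\ref{lem:integral} we need the partial coloring theorem of Lovett and Meka~\cite[Theorem~4]{LM}, rescaled to the unit cube.

\begin{fact}\label{fact:lm}
Let $\by\in[0,1]^p$ and $0<\beta<1/20$. Let vectors $\bw_j\in\R^p$ and numbers $\lambda_j\ge0$ satisfy $\sum_je^{-\lambda_j^2/16}\le p/16$. In randomized time polynomial in the input size and $1/\beta$, one can find $\by'\in[0,1]^p$ such that $|\langle\by'-\by,\bw_j\rangle|\le\lambda_j\|\bw_j\|_2$ for all $j$, and at least half of the coordinates of $\by'$ are within $\beta$ of $\{0,1\}$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
We first treat linear objectives. Given $V'\subseteq V$ and $\bc\in\R^n$, we claim that we can make the coordinates of $\by$ in $V'$ integral, leaving the others fixed, so that $\langle\bc,\by\rangle$ does not decrease and $\bA\by$ changes by $O(\sigma)$ in $\ell_\infty$.

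While more than $k+1$ coordinates in $V'$ are fractional, move them in a direction orthogonal to $\bc$ and to the rows of $\bA$, until one becomes integral. This leaves at most $n_0=\min\{n,k+1\}$ fractional coordinates in $V'$.

Call a coordinate in $V'$ \emph{live} if its distance from $\{0,1\}$ exceeds $\beta=1/(40n)$. While there are $p\ge32$ live coordinates, apply Fact~\ref{fact:lm} to them. Use the threshold $0$ for $\bc$, and the threshold $4\sqrt{\ln(2+32k/p)}$ for each row of $\bA$. The hypothesis holds because $1+p/32\le p/16$. Each application preserves $\langle\bc,\by\rangle$ and at least halves $p$. Since $p\ln(2+32k/p)$ is increasing in $p$, the total change in each row is at most
\[
\sum_{i\ge0}4\sqrt{n_02^{-i}\ln(2+32k2^i/n_0)}=O(\sigma).
\]
Now the restriction of $\by$ to $V'$ is within $\ell_1$ distance $16$ of a point $\bar\by\in\{0,1\}^{V'}$. The polytope $\{\bz\in[0,1]^{V'}:\|\bz-\bar\by\|_1\le16\}$ has integral vertices. Move to a vertex that maximizes $\bc$. This does not decrease $\langle\bc,\by\rangle$, and changes each row by at most $32$. The claim follows.

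To handle $f$, give the edge $ij$ the weight $a_{ij}(y_i+y_j-2y_iy_j)$. Color the vertices one at a time with $T$ colors, always choosing a color that adds the least monochromatic weight. Let $f'$ be the part of $f$ that comes from bichromatic edges. Then $f'(\by)\ge(1-1/T)f(\by)$, and $f'\le f$ on the cube. When the variables outside one color class are fixed, $f'$ is an affine function of the variables in that class. Apply the claim to the $T$ classes in turn. The value of $f'$ never decreases, and the total change in $\bA\by$ is $O(T\sigma)$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
We first obtain an embedding of $\ell_2$ into $\ell_1$ of the type introduced by Kashin~\cite{Kashin}. Let $J=C_1t$, and let $g,g_1,\dots,g_J$ be independent and uniform in $\{\pm1\}^t$. For a unit vector $\bw$, the variable $\langle g,\bw\rangle$ has second moment $1$ and fourth moment at most $3$. H\"older's inequality gives $\E|\langle g,\bw\rangle|\ge1/\sqrt3$. By symmetrization and the contraction principle~\cite[Chapter~11]{BLM},
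\[
\E\sup_{\|\bw\|_2\le1}\Bigl(\E|\langle g,\bw\rangle|-\frac1J\sum_{a=1}^J|\langle g_a,\bw\rangle|\Bigr)\le\frac2J\,\E\Bigl\|\sum_{a=1}^Jg_a\Bigr\|_2\le\frac2{\sqrt{C_1}}.
\]
The supremum is nonnegative. For large $C_1$, Markov's inequality therefore shows that, with probability at least $0.99$,
\[
\frac1J\sum_{a=1}^J|\langle g_a,\bw\rangle|\ge\frac12\|\bw\|_2\qquad\text{for all }\bw\in\R^t.
\]
Let the rows of $\bH$ be the vectors $(\omega_1g_a,\dots,\omega_sg_a)$, for all $a\in[J]$ and $\omega\in\{\pm1\}^s$. Split $\bz\in\R^{st}$ into blocks $\bz_1,\dots,\bz_s\in\R^t$. Then
\[
\|\bH\bz\|_\infty=\max_a\sum_{i=1}^s|\langle g_a,\bz_i\rangle|\ge\frac12\sum_{i=1}^s\|\bz_i\|_2\ge\frac{\|\bz\|_1}{2\sqrt t}.\qedhere
\]
\end{proof}

\end{document}
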